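\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GA}{\mathbb{G}_A}
\newcommand{\GRA}{\mathbb{G}'_A}
\newcommand{\cut}{\backslash\backslash}
\newcommand{\Nv}{\mathcal{N}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Tr}{\mathcal{T}}
\DeclareMathOperator{\guts}{guts}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Guts of surfaces and the tail of the colored Jones polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Preface}

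The colored Jones polynomials of an $A$--adequate link stabilize to a power series, called the tail. Futer, Kalfagianni, and Purcell gave one coefficient of this series a topological meaning. Up to a correction term that depends on the diagram, it measures the Euler characteristic of the guts of the all--$A$ state surface.

We prove that the guts, taken together with the solid tori of the JSJ decomposition, determine the entire tail. In fact, they determine every irreducible factor of the reduced state graph, up to $2$--isomorphism. The correction term turns out to count components. We show that it is unchanged by planar cabling, and that it cannot always be removed by changing the diagram. This answers three questions of Futer, Kalfagianni, and Purcell.

\section{Introduction}

\subsection{History and motivation}

Throughout, $D$ is a connected $A$--adequate diagram of a link $K\subset S^3$, with at least one crossing. As in \cite{FKP}, we write $\GA$ for the all--$A$ state graph, $\GRA$ for its underlying simple graph, and $S_A$ for the state surface. The manifold $M_A=S^3\cut S_A$ is a handlebody.

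Dasbach and Lin \cite{DL} showed that the penultimate coefficient of the colored Jones polynomials of $K$ has the stable absolute value $\beta'_K=b_1(\GRA)$. Armond \cite{Ar} proved that all the coefficients at this end stabilize; see also \cite{GL}. They form the \emph{tail}
\[
T_K(q)=1-\beta'_K\,q+\cdots\ \in\ \ZZ[[q]].
\]
The main theorem of Futer, Kalfagianni, and Purcell \cite[Theorem 5.14]{FKP} relates $\beta'_K$ to the hyperbolic part of $M_A$:
\begin{equation}\label{eq:fkp}
\chi_-(\guts(M_A))=\chi_-(\GRA)-\|E_c\|.
\end{equation}
Here $\|E_c\|\ge0$ counts certain ``complex'' product disks in a polyhedral decomposition of $M_A$.

This formula leaves two things to be understood. One is the correction term. It has been bounded, or shown to vanish, for special families of diagrams \cite{FKP,Gi,BMPW,FP}. The other is the rest of the tail. The next few coefficients have formulas that count subgraphs of $\GRA$ \cite{DL,GNV}. Armond and Dasbach \cite{AD2} showed that the tail depends only on $\GRA$, and deduced that $T_K=1$ exactly when $S_A$ is a fiber. We show that in all cases the tail depends only on the part of $M_A$ that fails to be a product.

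\subsection{The core and the tail}

\begin{define}\label{def:core}
A \emph{marked manifold} $(N,P)$ is a finite disjoint union of handlebodies $N$, with a closed $1$--manifold $P\subset\partial N$. We mark $M_A$ by the core curves of its parabolic annuli. A \emph{product disk} is a properly embedded disk whose boundary crosses $P$ twice. When we cut along it, we rejoin the ends of $P$ by an arc across each copy of the disk.

Cut $M_A$ along essential product disks until none remain, and discard all balls. The resulting marked manifold $X_A=X_A(D)$ is the \emph{core} of $M_A$.
\end{define}

By the enclosing property of the characteristic submanifold \cite{JS,Jo}, this process deletes the $I$--bundle components that meet $P$, and marks their frontier annuli. Thus $X_A$ does not depend on the choices made, and it has the same guts as $M_A$. By \cite[Lemma 4.1 and Theorem 4.4]{FKP}, the characteristic components that survive are solid tori. So \emph{the core consists of the guts and some solid tori, glued along annuli}. In particular, $\chi(X_A)=\chi(\guts(M_A))$.

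\begin{define}
A finite simple planar graph is \emph{irreducible} if it is $2$--connected and cannot be disconnected by deleting two adjacent vertices (compare \cite{GNV}). Split $\GRA$ repeatedly at cut vertices, and along edges whose endpoints disconnect it, keeping a copy of the vertex or edge on both sides. The pieces other than single edges are the \emph{irreducible factors} of $\GRA$. A \emph{$2$--isomorphism} between graphs is a bijection of edges under which the cycles correspond.
\end{define}

Our main result upgrades \eqref{eq:fkp} from the Euler characteristic of $\GRA$ to its factors, and from one stable coefficient to all of them.

\begin{theorem}\label{thm:main}
Let $D$ be an $A$--adequate diagram of a link $K$.
\begin{enumerate}
\item The core satisfies $b_1(X_A)=b_1(\GRA)=\beta'_K$. Consequently,
\[
\chi_-(\guts(M_A))=\beta'_K-b_0(X_A),\qquad \|E_c\|=\max\{b_0(X_A)-1,\,0\}.
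\]
\item The homeomorphism type of the marked manifold $X_A$ determines the irreducible factors of $\GRA$, with multiplicity, up to $2$--isomorphism.
\item The homeomorphism type of the marked manifold $X_A$ determines the tail $T_K(q)$.
\end{enumerate}
\end{theorem}

Neither primeness nor hyperbolicity is assumed. In (2) and (3), the embedding of $X_A$ in $S^3$ is not part of the data. The solid tori are needed: the $(2,n)$ torus link diagrams for which $\GA$ is an $n$--gon all have empty guts, but their tails vary with $n$.

\subsection{Changing the diagram}

Section 10.1 of \cite{FKP} asks how the correction term depends on the diagram. Let $D^n$ be the $n$--cable of $D$ with the blackboard framing. The next theorem answers \cite[Question 10.5]{FKP} affirmatively.

\begin{theorem}\label{thm:cable}
For every $n\ge1$, the marked manifolds $X_A(D^n)$ and $X_A(D)$ are homeomorphic. Hence the two state surfaces have homeomorphic guts, and $\|E_c(D^n)\|=\|E_c(D)\|$.
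\end{theorem}

Question 10.2 of \cite{FKP} asks whether every prime, non-split $A$--adequate link has an $A$--adequate diagram with $\|E_c\|=0$. Question 10.4 asks the same for Conway sums of alternating tangles. Both answers are negative, and the correction can be as large as \eqref{eq:fkp} allows.

\begin{theorem}\label{thm:examples}
For every $k\ge2$ there is a hyperbolic $A$--adequate knot $K$ with $\beta'_K=k$, which is a Conway sum of two alternating tangles, such that every $A$--adequate diagram of $K$ has
\[
\guts(M_A)=\emptyset\qquad\text{and}\qquad\|E_c\|=k-1.
\]
\end{theorem}

\subsection{Organization}

To prove Theorem \ref{thm:main}, we study the graph dual to the lifts of $P$ in the universal cover. This graph is an analogue of the tangency graph of a circle packing, as studied for reflection groups in \cite{LLM}. Section \ref{sec:area} defines an area function on the homology of a graph. Section \ref{sec:fold} proves a rigidity result for the graphs that arise from checkerboard surfaces. Section \ref{sec:nerve} passes to state surfaces by Murasugi sums, following Ozawa \cite{Oz}, and Section \ref{sec:proof} completes the proof. Theorems \ref{thm:cable} and \ref{thm:examples} are proved in Sections \ref{sec:cable} and \ref{sec:examples}.

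Two earlier results are close in spirit. Kindred \cite{Ki} recovered the girth of the Tait graph of an alternating diagram from the disks in the complement of a checkerboard surface. Greene \cite{Gr} recovered the Tait graph up to $2$--isomorphism from the branched double cover, by way of its lattice of flows. The inner product on that lattice comes from the embedding of the surface in $S^3$, so it is not available to us. Area takes its place.

\section{Cycles and area}\label{sec:area}

This section collects the graph theory that we need. Apart from state graphs, all graphs are simple, and they may be infinite. A \emph{map} of graphs sends adjacent vertices to adjacent or equal vertices. We use the same letter for the induced map on integral homology. A \emph{cycle} $C$ is an embedded, oriented closed path, regarded as an element of $H_1$. Its length is $|C|$, and it is \emph{induced} if it has no chord.

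\begin{define}
The \emph{area} of $z\in H_1(\Gamma)$ is the minimum of $\sum(|C_i|-2)$ over all ways to write $z=\sum C_i$ as a sum of cycles. A class $z\ne0$ is \emph{indecomposable} if it is not a sum of two non-zero classes whose areas add up to $\area(z)$.
\end{define}

Area is subadditive, and vanishes only at $0$. By cutting along chords, one may take all the $C_i$ to be induced.

Consider a closed walk with $n\ge2$ steps, some of which may be pauses. Splitting it at repeated vertices writes it as a sum of cycles, built from its own edges, with $\sum(|C_i|-2)\le n-2$. If $n\ge3$ and the walk is not itself a cycle, this inequality is strict. In particular, maps of graphs do not increase area.

\begin{lemma}[Induced cycles]\label{lem:induced}
Every cycle $C$ has area $|C|-2$. The indecomposable classes are exactly the induced cycles.
\end{lemma}

\begin{proof}
Order the vertices of the graph so that those of $C$ appear in increasing order along $C$. Consider the cochain that equals $1$ on each increasing edge. Its value on $C$ is $|C|-2$, and its value on any cycle $C'$ is at most $|C'|-2$. This proves the first claim.

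An indecomposable class is an induced cycle, by the remarks above. Conversely, let $C$ be induced, and suppose that $C=\sum_{i=1}^rC_i$ realizes its area, with $r\ge2$. Then no $C_i$ is $\pm C$. So each $C_i$ has a vertex off $C$, and hence two edges off $C$. Since the $C_i$ cover $C$, we get $|C|\le\sum(|C_i|-2)$, a contradiction.
\end{proof}

\begin{lemma}[Sections]\label{lem:section}
Suppose that $\phi\colon H_1(B)\to H_1(\Gamma)$ and $\psi\colon H_1(\Gamma)\to H_1(B)$ are homomorphisms that do not increase area, with $\psi\phi=\mathrm{id}$. Then $\phi$ sends every induced cycle to an induced cycle of the same length.
\end{lemma}

\begin{proof}
The map $\phi$ preserves area. If $\phi C=z_1+z_2$ with areas adding, then $C=\psi z_1+\psi z_2$ forces $\area(\psi z_i)=\area(z_i)$. Thus $\phi C$ is indecomposable whenever $C$ is.
\end{proof}

Let $B$ be an irreducible graph embedded in $S^2$. We identify each face with its oriented boundary cycle. Faces are induced, because the ends of a chord would disconnect $B$. The faces generate $H_1(B)$, and the only relation among them is that their sum vanishes.

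\begin{lemma}[Sorting]\label{lem:sort}
Let $B$ be an irreducible graph in $S^2$. Suppose that $H_1(B)$ is embedded in a direct sum of abelian groups, with each face in some summand. Then all the faces lie in the same summand.
\end{lemma}

\begin{proof}
The faces in any one summand add up to zero, so they are either all of the faces or none.
\end{proof}

When two graphs are glued along a vertex or an edge, each induced cycle of the union lies in one of them. Hence homology is the direct sum, and area is the sum of the areas. In particular, if $G_1,\dots,G_k$ are the irreducible factors of $\GRA$, then $H_1(\GRA)=\bigoplus H_1(G_a)$, with additive area.

\section{Trees of polyhedra}\label{sec:fold}

In this section we fix an irreducible graph $G\subset S^2$ and study an infinite graph built from copies of it. The goal is Proposition \ref{prop:rigid}, which recognizes $G$ inside this graph.

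\subsection{Folding}

Let $\mathsf T$ be the tree in which every vertex meets one edge labeled by each face of $G$. Take a copy $G_t$ of $G$ for each vertex $t$. Whenever $t$ and $t'$ are joined by an edge labeled $W$, glue the cycle $W\subset G_t$ to the cycle $W\subset G_{t'}$ by a rotation through one step. The directions of the rotations will not matter, and we write $\Tr(G)$ for any graph so obtained. It is simple because faces are induced. By the Mayer--Vietoris sequence, there is a homomorphism
\[
h\colon H_1(\Tr(G))\to H_1(G)
\]
that is the identity on each $H_1(G_t)$.

Let $\Gamma$ be the union of the $G_t$ over a finite subtree with at least two vertices. Choose a leaf $t$, joined to $t'$ along the face $W$, and write $\Gamma=\Gamma_0\cup_WG_t$. The graph $\Gamma_0$ lies in a connected sum of spheres, where $W$ bounds one of its faces. We call the edges of $G_t$ that are not in $W$ \emph{outer}. An outer edge has at most one end on $W$.

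Let $\sigma\colon G_t\to G_{t'}$ be the identification of the two copies of $G$. Number the vertices of $W$ cyclically so that $\sigma(w_i)=w_{i-1}$. The \emph{fold}
\[
\Phi\colon H_1(\Gamma)\to H_1(\Gamma_0)
\]
is the identity on $H_1(\Gamma_0)$, and is $\sigma$ on $H_1(G_t)$. It satisfies $h\Phi=h$. In terms of chains, it replaces each path $p\subset G_t$ from $w_j$ to $w_i$ by
\begin{equation}\label{eq:star}
p^*=(w_jw_{j-1})\cdot\sigma(p)\cdot(w_{i-1}w_i).
\end{equation}

\begin{lemma}[Folding]\label{lem:fold}
Let $C$ be a cycle of $\Gamma$.
\begin{enumerate}
\item In $\Gamma_0$, we have $\area(\Phi C)\le|C|-2$.
\item If $\Phi C$ is an induced cycle of $\Gamma_0$ of length $|C|$, then $C$ and $\Phi C$ have the same number of edges off $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on the number of outer edges of $C$. Both claims are clear if none or all of its edges are outer. Otherwise, the outer edges of $C$ form disjoint paths with ends on $W$. By planarity of $G_t$, one of these paths $p$ has ends $w_i,w_j$ such that no other path ends at any of $w_{i+1},\dots,w_{j-1}$. Orient $C$ so that $p$ runs from $w_j$ to $w_i$, and write $C=p\cdot q$.

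The path $q$ starts at $w_i$ and stays in $\Gamma_0$ until it reaches an end $w_l$ of an outer path, possibly $p$. Thus $w_l$ is one of $w_j,w_{j+1},\dots,w_{i-1}$. Meanwhile, $\sigma(p)$ joins $w_{j-1}$ to $w_{i-1}$ in $\Gamma_0$. The pairs $\{w_i,w_l\}$ and $\{w_{i-1},w_{j-1}\}$ either meet or alternate around the face $W$ of $\Gamma_0$. Therefore $q$ and $\sigma(p)$ have a common vertex.

Split the closed walk $p^*\cdot q$ at this vertex. We get closed walks $c_1,c_2$, each containing one of the two edges added in \eqref{eq:star}, with
\[
|c_1|+|c_2|=|C|+2,\qquad\Phi c_1+\Phi c_2=\Phi C.
\]
Each $c_r$ has length at least $2$, and has fewer outer edges than $C$. Decomposing it into cycles and applying induction gives $\area(\Phi c_r)\le|c_r|-2$. Adding these inequalities proves (1).

Under the hypothesis of (2), both inequalities are equalities. Since $\Phi C$ is indecomposable, one term vanishes, say $\Phi c_2$. Then $|c_2|=2$, so $c_2$ runs back and forth along an edge of $W$. The walk $c_1$ has length $|C|$, and has as many edges off $W$ as $C$ does. Also $\Phi c_1=\Phi C$. By (1) its area is $|C|-2$, so it is a cycle. Applying induction to $c_1$ proves (2).
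\end{proof}

Folding one leaf after another, we conclude that \emph{$h$ does not increase area}.

\subsection{Rigidity}

\begin{prop}[Rigidity]\label{prop:rigid}
Let $B$ be a finite graph, and let $f\colon B\to\Tr(G)$ be a map such that $hf\colon H_1(B)\to H_1(G)$ is an area-preserving isomorphism. Then exactly one block of $B$ contains a cycle. This block is irreducible, it is embedded by $f$, and it is $2$--isomorphic to $G$.
\end{prop}

\begin{proof}
\underline{Step 1: embedding.} By Lemma \ref{lem:induced}, the faces of $G$ correspond to induced cycles of $B$. By Lemma \ref{lem:sort}, only one block of $B$ contains cycles, and no two adjacent vertices disconnect that block. Replace $B$ by this block.

Any two vertices of $B$ lie on a cycle $C$. If $f$ identified them, then $fC$, and hence $hfC$, would have area less than $|C|-2$. So $f$ is injective. We regard $B$ as a subgraph of the union $\Gamma$ of the $G_t$ over a finite subtree. In particular, $B$ is planar, and so it is irreducible.

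We prove the last claim by induction on the size of the subtree. If it has one vertex, then $B\subset G$ carries all the homology, so $B=G$. Otherwise, write $\Gamma=\Gamma_0\cup_WG_t$ as above.

\smallskip
\underline{Step 2: sliding.} We build a new abstract graph $B'$ from $B$. Each component of $B\cap W$ is either all of $W$ or a path $w_i\cdots w_j$, which may be a single vertex. Prolong each such path by a new edge at $w_i$, ending in a new vertex labeled $w_{i-1}$. Then slide the end of each outer edge of $B$ that meets $W$ back by one step, from $w_l$ to the preceding vertex $w_{l-1}$ of its component.

These moves give an isomorphism $\theta\colon H_1(B)\to H_1(B')$. It does not change the coefficient of any edge off $W$. There is a map $f'\colon B'\to\Gamma_0$, given by $\sigma$ on outer edges and by the labels elsewhere. By \eqref{eq:star}, we have $f'\theta=\Phi$ on $H_1(B)$. The edges of the prolonged components map injectively to edges of $W$, and all other edges map off $W$.

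\smallskip
\underline{Step 3: $\theta$ preserves area.} Since $hf'\theta=hf$, the map $\theta$ cannot decrease area. Let $C$ be an induced cycle of $B$. By Lemma \ref{lem:section}, $\Phi C$ is an induced cycle of length $|C|$. Now count the edges of the chain $\theta C$ with multiplicity. On $W$, it has as many as $\Phi C$. Off $W$, it has as many as $C$, and hence as many as $\Phi C$, by Lemma \ref{lem:fold}(2). So $\theta C$ has $|C|$ edges, and $\area(\theta C)\le|C|-2$. Thus $\theta$ cannot increase area either.

The inductive hypothesis therefore applies to $f'$. We replace $B'$ by its one non-trivial block. This is an irreducible subgraph of $\Gamma_0$, and it is $2$--isomorphic to $G$.

\smallskip
\underline{Step 4: matching edges.} Let $F_0,\dots,F_m$ be the faces of the plane graph $B'\subset\Gamma_0$, where $F_0$ contains the face $W$ of $\Gamma_0$. Set $C_l=\theta^{-1}F_l$. By Step 3 and Lemma \ref{lem:induced}, each $C_l$ is a cycle of $B$ of length $|F_l|$. Every edge of $B$ lies on a cycle, so the edges of $B$ off $W$ correspond bijectively to those of $B'$. This correspondence respects their coefficients in $C_l$ and $F_l$.

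For a homology class $z$, let $\omega(z)$ be the sum of its coefficients on the edges $w_{i-1}w_i$ of $W$. Sliding an outer edge, oriented toward $W$, adds its coefficient to $\omega$. These coefficients sum to zero, since as much of $z$ leaves $G_t\smallsetminus W$ as enters it. Hence $\omega(C_l)=\omega(F_l)$.

Every edge of $B'\cap W$ has $F_0$ on the side facing $W$. So the faces $F_l$ with $l\ge1$ traverse all their edges on $W$ in one direction, say the positive one. The cycle $C_l$ has as many edges on $W$ as $F_l$ does, and has the same value of $\omega$. Thus it too traverses them all positively. Since $C_1+\dots+C_m=-C_0$ is a cycle, each edge of $B\cap W$ lies on at most one of $C_1,\dots,C_m$. It lies on at least one, because they generate $H_1(B)$.

For each $l\ge1$, match the edges of $C_l\cap W$ with those of $F_l\cap W$ in any way. We now have a bijection between the oriented edges of $B$ and $B'$ that carries the basis $C_1,\dots,C_m$ to the basis $F_1,\dots,F_m$. Cycles are the minimal supports of non-zero homology classes, so this bijection is a $2$--isomorphism.
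\end{proof}

\section{Nerves}\label{sec:nerve}

We now attach a graph to a marked manifold, and study how it behaves under product disk decompositions and Murasugi sums.

Let $Z$ be a $3$--manifold with a properly embedded $1$--manifold $P\subset\partial Z$. The components of $\partial Z\smallsetminus P$ are its \emph{regions}. We call $Z$ \emph{clean} if each region is simply connected, and no region lies on both sides of a component of $P$. The \emph{nerve} $\Nv(Z)$ is the simple graph whose vertices are the regions, with an edge between two regions if they meet along $P$. Recording the regions that a closed curve visits gives a surjection
\[
\nu\colon H_1(\partial Z)\to H_1(\Nv(Z)).
\]
Its kernel is generated by closed curves that cross $P$ at most twice.

For a marked manifold $N$, let $\widetilde N$ be the disjoint union of the universal covers of its components, with the lifted curves. We call $N$ clean if $\widetilde N$ is. State surfaces of $A$--adequate diagrams are $\pi_1$--essential \cite{Oz}; see also \cite[Theorem 3.19]{FKP}. Thus $M_A$ is clean.

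\begin{define}\label{def:model}
Let $\Hc(N)$ be the group of coinvariants of $H_1(\Nv(\widetilde N))$ under the deck transformations. The area of a class in $\Hc(N)$ is the least area of a preimage. A \emph{model} for $N$ is a finite list of irreducible graphs $B_j$, with maps $B_j\to\Nv(\widetilde N)$ that induce an area-preserving isomorphism $\bigoplus H_1(B_j)\to\Hc(N)$.
\end{define}

\subsection{Product disks}

\begin{lemma}\label{lem:product}
Let $N'$ be obtained from a clean marked manifold $N$ by cutting along a product disk, or by discarding a ball. Then $N'$ is clean, and the same lists of graphs occur as models for $N$ and for $N'$.
\end{lemma}

\begin{proof}
The nerve of a ball is a tree, so balls contribute nothing. Suppose that we cut along a product disk $E$. Then $\widetilde N$ consists of copies of the components of $\widetilde{N'}$, glued along lifts of $E$ in the pattern of a forest. Its regions are obtained from theirs by removing half-disks and gluing along arcs. It follows that $N'$ is clean. It also follows that $\Nv(\widetilde N)$ consists of the nerves of the copies, glued along single edges in the same pattern.

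Hence every induced cycle of $\Nv(\widetilde N)$ lies in one copy, and $H_1(\Nv(\widetilde N))$ is the direct sum over the copies, with additive area. The deck transformations permute the copies, with one orbit for each component of $N'$. The stabilizer of a copy is the fundamental group of that component. Thus $\Hc(N)\cong\Hc(N')$, preserving area, and a model for $N'$ gives one for $N$.

Conversely, take a model for $N$. By Lemma \ref{lem:section}, each face of $B_j$ maps onto an induced cycle, which lies in one copy. By Lemma \ref{lem:sort}, all faces of $B_j$ map into the same copy. This gives a model for $N'$.
\end{proof}

\subsection{Murasugi sums}

Let $\Delta$ be a $2n$--gon with sides $a_1,b_1,\dots,a_n,b_n$. Suppose that $\Delta$ is embedded in $\partial Z_1$ and in $\partial Z_2$, with $\Delta\cap P_1=\bigcup a_i$ and $\Delta\cap P_2=\bigcup b_i$. The \emph{splice} of $Z_1$ and $Z_2$ is $Z=Z_1\cup_\Delta Z_2$, where $P$ is $P_1\cup P_2$ with the open sides of $\Delta$ removed.

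This operation describes the complement of a Murasugi sum \cite{Ga}. Suppose that a sphere meets a spanning surface $S$ in a polygon, and splits it into summands $S_1$ and $S_2$. The rest of the sphere is a disk $\Delta$, which cuts $S^3\cut S$ into copies of $S^3\cut S_1$ and $S^3\cut S_2$. In each of these, $\Delta$ is identified with one side of the summing polygon. Thus $S^3\cut S$ is their splice.

\begin{lemma}[Splicing]\label{lem:splice}
The splice $Z$ of clean manifolds $Z_1,Z_2$ is clean. There are maps $\rho_i\colon\Nv(Z)\to\Nv(Z_i)$ with the following properties.
\begin{enumerate}
\item For every class $z$, we have $\area(\rho_1z)+\area(\rho_2z)\le\area(z)$.
\item Write a $1$--cycle $c$ on $\partial Z$ as $c_1+c_2$, with $c_i$ on $\partial Z_i$, by closing up its two parts inside $\Delta$. Then $\rho_i\nu(c)=\nu(c_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_i$ be the region of $Z_i$ that contains the interior of $\Delta$. Since $v_1$ is simply connected, $v_1\smallsetminus\Delta$ has one component along each side $b_j$. In $Z$, this component is attached to the region of $Z_2$ across $b_j$, which is not $v_2$. The same holds with the roles reversed. So the regions of $Z$ are simply connected, and each contains exactly one region of $Z_1$ or $Z_2$ other than $v_1,v_2$. We say that it has type $1$ or type $2$ accordingly.

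Let $\rho_i$ send a region of type $i$ to the corresponding region of $Z_i$, and send all other regions to $v_i$. For any point of $\partial Z_i\smallsetminus\Delta$ off $P$, the map $\rho_i$ takes its region in $Z$ to its region in $Z_i$. Thus the two sides of an arc of $P$ in $\partial Z_1$ lie in different regions of $Z$, and $\rho_1$ keeps them adjacent. At least one of them has type $1$. The other either has type $1$ too, or is sent by $\rho_2$ to a neighbor of $v_2$. By symmetry, $Z$ is clean and both $\rho_i$ are maps of graphs.

The same observations show that $\rho_i\nu(c)-\nu(c_i)$ is supported on the edges at $v_i$. These form a tree, which proves (2).

It is enough to prove (1) for a cycle $C$. If all its vertices have one type, then one of the two images vanishes. Otherwise, its vertices form $2s\ge2$ maximal runs of constant type. A run of $m$ vertices of type $i$ contributes to $\rho_iC$ a closed walk through $v_i$ with $m+1$ steps, whose area is at most $m-1$. The total is at most $|C|-2s$.
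\end{proof}

\subsection{State surfaces}

Let $G_1,\dots,G_k$ be the irreducible factors of $\GRA$. Projecting $\partial M_A$ onto $S_A$ gives a homomorphism
\[
\pr\colon H_1(\partial\widetilde M_A)\to H_1(S_A)=H_1(\GA)\to H_1(\GRA)=\textstyle\bigoplus H_1(G_a).
\]

\begin{prop}\label{prop:retract}
There is a homomorphism $\eta\colon H_1(\Nv(\widetilde M_A))\to H_1(\GRA)$ with $\pr=\eta\nu$. Moreover, every finite subgraph $\Gamma\subset\Nv(\widetilde M_A)$ admits finitely many maps $r_\lambda\colon\Gamma\to\Tr(G_{a(\lambda)})$ such that, for all $z\in H_1(\Gamma)$,
\[
\eta z=\sum_\lambda hr_\lambda z\qquad\text{and}\qquad\sum_\lambda\area(r_\lambda z)\le\area(z).
\]
Here $\area(z)$ is measured in $\Gamma$. In particular, $\eta$ does not increase area.
\end{prop}

\begin{proof}
We induct on the number of crossings. If $\GRA$ is a single edge, there is nothing to prove.

Suppose next that $S_A$ is the checkerboard surface of an irreducible plane graph $G=\GA$. Then $M_A$ is the union of two balls, glued along the faces of $G$ with a rotation through one step \cite[Section 4.2]{FKP}. On each ball, the graph dual to $P$ is $G$. So $\widetilde M_A$ is a tree of balls, its nerve is $\Tr(G)$, and $\nu$ is an isomorphism. We take $\eta=h$, and use the inclusion as the only map $r_\lambda$.

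We claim that in every other case, $S_A$ is a Murasugi sum of two state surfaces $S_1,S_2$ with fewer crossings, whose graphs meet in a vertex or an edge. If a state circle has segments on both sides, use its disk \cite{Oz}. Otherwise, $S_A$ is the checkerboard surface of the plane graph $\GA$. A cut vertex then gives a boundary connected sum. If there is no cut vertex, then $\GA$ has parallel edges or a separating pair of adjacent vertices, and it is not a bigon. So some edge $e=uv$ is a chord of a face. Draw $e$ vertically, with one part of the graph to its left and the other to its right. Turn the disk $v$ over so as to untwist the band $e$. Now $u\cup e\cup v$ is a flat square, with one part of the surface passing above it and the other below. This proves the claim.

The factors of $\GRA$ are those of the two summands. The cover $\widetilde M_A$ is a tree of copies of the universal covers of $S^3\cut S_1$ and $S^3\cut S_2$. Any compact subset lies in a finite connected union $Z=\bigcup Z_\lambda$ of copies, away from the unused gluing disks. We regard $Z$ as an iterated splice. Lemma \ref{lem:splice} gives maps $\rho_\lambda\colon\Nv(Z)\to\Nv(Z_\lambda)$ with $\sum\area(\rho_\lambda z)\le\area(z)$.

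Write a $1$--cycle $c$ on $\partial Z\cap\partial\widetilde M_A$ as $\sum c_\lambda$, by closing up its parts in the gluing disks. These disks project to the polygon $S_1\cap S_2$. Therefore
\begin{equation}\label{eq:sum}
\pr(c)=\sum\pr(c_\lambda)=\sum\eta_\lambda\nu(c_\lambda)=\sum\eta_\lambda\rho_\lambda\nu_Z(c),
\end{equation}
where $\eta_\lambda$ is given by induction and $\nu_Z$ takes values in $H_1(\Nv(Z))$. If $c$ is a closed curve that crosses $P$ at most twice, the right side vanishes. Hence $\pr$ factors through $\nu$, which defines $\eta$.

Given $\Gamma$, draw it on $\partial\widetilde M_A$ with each edge crossing $P$ once, and choose $Z$ to contain the drawing. This gives a map $\Gamma\to\Nv(Z)$. Compose it with each $\rho_\lambda$, and then with the maps that induction provides on the image of $\Gamma$ in $\Nv(Z_\lambda)$. The area inequalities compose, and \eqref{eq:sum} gives the formula for $\eta$.
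\end{proof}

\section{Guts and tails}\label{sec:proof}

This section proves Theorem \ref{thm:main}. We first identify all the models of $M_A$.

\begin{prop}\label{prop:models}
The irreducible factors $G_a$ of $\GRA$ form a model for $M_A$. The graphs of any other model can be matched bijectively with the $G_a$ so that matched graphs are $2$--isomorphic.
\end{prop}

\begin{proof}
Let $R$ be a complementary region of the state circles, and let $\mathbb G_R\subset\GA$ consist of the segments in $R$. Every block of $\GA$ lies in some $\mathbb G_R$. The graph $\mathbb G_R$ is drawn, dual to $P$, on the boundary of the lower ball of $R$ \cite[Lemma 2.13]{FKP}. Lifting these balls gives maps $G_a\to\Nv(\widetilde M_A)$. Let $s\colon H_1(\GRA)\to\Hc(M_A)$ be the induced homomorphism. The map $\eta$ is invariant under deck transformations, so it descends to $\Hc(M_A)$, and $\eta s=\mathrm{id}$.

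The handlebody $M_A$ has genus $g=b_1(S_A)$. The lifts of $g$ meridians generate $H_1(\partial\widetilde M_A)$, so its coinvariants have $g$ generators. The cycles of the graphs $\mathbb G_R$ show that these coinvariants surject onto $H_1(S_A)\cong\ZZ^g$. This surjection must be an isomorphism. Hence those cycles generate the coinvariants, and so they generate the quotient $\Hc(M_A)$. Thus $s$ is onto. Now $s$ and $\eta$ are inverse isomorphisms, and neither increases area. So the $G_a$ form a model.

Let $f\colon\bigsqcup B_j\to\Nv(\widetilde M_A)$ be any model. Then
\[
\eta f\colon\textstyle\bigoplus H_1(B_j)\to\bigoplus H_1(G_a)
\]
is an area-preserving isomorphism. Applying Lemmas \ref{lem:induced} and \ref{lem:sort} to it and to its inverse, we see that it matches the summands.

Fix $B=B_j$, and apply Proposition \ref{prop:retract} to $\Gamma=f(B)$. For each face $F$ of $B$,
\[
\area(F)\ \ge\ \sum\area(r_\lambda fF)\ \ge\ \sum\area(hr_\lambda fF)\ \ge\ \area(\eta fF)\ =\ \area(F).
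\]
Since $\eta fF$ is indecomposable, exactly one $\lambda$ has $r_\lambda fF\ne0$. Apply Lemma \ref{lem:sort} to the injection $z\mapsto(r_\lambda fz)_\lambda$. It shows that this $\lambda$ is the same for all faces. Thus $hr_\lambda f=\eta f$ on $H_1(B)$, and this is an area-preserving isomorphism onto $H_1(G_{a(\lambda)})$. By Proposition \ref{prop:rigid}, $B$ is $2$--isomorphic to $G_{a(\lambda)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Taking boundaries identifies $H_2(M_A,\partial M_A)$ with $H_1(S_A)=H_1(\GA)$. The lifted boundary of a product disk lies in $\ker\nu$. By Proposition \ref{prop:retract}, the class of the disk lies in the kernel of $H_1(\GA)\to H_1(\GRA)$. On the other hand, any $m$ parallel edges of $\GA$ give $m-1$ disjoint product disks in a lower ball, one for each consecutive pair. These disks span the kernel. Hence
\begin{equation}\label{eq:corank}
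\text{the product disks span a subgroup of corank $\beta'_K$ in $H_2(M_A,\partial M_A)$.}
\end{equation}

Form $X_A$ by cutting along these disks first. Each later disk can be moved off the copies of the earlier ones, so it is also a product disk of $M_A$. Cutting along disjoint disks lowers $b_1$ by the rank of their span. Thus $b_1(X_A)=b_1(\GRA)$. The other formulas follow from \eqref{eq:fkp} and from
\[
\chi(\guts(M_A))=\chi(X_A)=b_0(X_A)-b_1(X_A).
\]

(2) By Lemma \ref{lem:product} and Proposition \ref{prop:models}, the core has a model, and the graphs in any model are the irreducible factors of $\GRA$, up to $2$--isomorphism. The definition of a model refers only to the marked manifold.

(3) We use the following results of Armond and Dasbach. The tail depends only on the abstract graph $\GRA$, so we may write it as $T_{\GRA}$. It is multiplicative under gluing graphs at a vertex, and equals $1$ for a single edge \cite[Corollary 2.3 and its proof, Theorem 2.5]{AD2}. It is multiplicative under gluing along an edge, by the product formula of \cite{AD1}. Hence
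\[
T_K(q)=\prod_aT_{G_a}(q).
\]
Two $2$--connected graphs that are $2$--isomorphic differ by Whitney flips \cite{Wh}. Flips correspond to mutations of alternating links, which preserve the colored Jones polynomials; see \cite[Section 2.3]{GNV}. So each $T_{G_a}$ depends only on the $2$--isomorphism class of $G_a$, and (3) follows from (2).
\end{proof}

\section{Planar cables}\label{sec:cable}

To prove Theorem \ref{thm:cable}, we use the decomposition of $M_A$ into balls from \cite[Section 2.2]{FKP}, before any cuts along non-prime arcs.

Each crossing has two \emph{corners}, which are the two sides of its segment. There is a white disk for each region of $D$ that has a corner, and the disk meets $P$ once at each corner. On the upper ball, $P$ consists of the \emph{overpasses} of $D$. These are the arcs from one undercrossing to the next, with each end turned into the adjacent corner. On the lower balls, $P$ has one arc across each segment, joining its two corners. The white faces are glued corner to corner, and these data determine $(M_A,P)$. After reflecting the picture if necessary, an understrand that leaves a crossing has its corner on the left.

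\begin{proof}[Proof of Theorem \ref{thm:cable}]
The regions of $D^n$ are the old regions of $D$, together with quadrilateral \emph{cells} between parallel strands. Each cell has exactly two corners, so its white disk is a product disk. Cut $M_A(D^n)$ along all the cells. On each ball, this joins the arcs of $P$ across the cells. We show that the result is $M_A(D)$ together with some balls.

The state circles of $D^n$ are $n$ parallel copies of those of $D$. An annulus between two parallel circles contains only cells, so its lower ball becomes a separate component. In every other region between state circles, each segment of $D$ has become $n$ parallel segments separated by cells. Their $n$ arcs join into one. This recovers the lower balls of $D$.

For the upper ball, orient an overpass of $D$, and number its parallel copies $1,\dots,n$ from left to right. Between copies $l$ and $l+1$ lies a row of cells. Consecutive cells are separated by a short overpass of $D^n$, which joins a corner of one to a corner of the other.

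Copy $1$ starts at a corner of an old region. For $l<n$, copy $l$ ends at a corner on its right, in the last cell of the adjacent row. From there the joined arc runs backward through the whole row, and leaves the first cell along copy $l+1$. Finally, copy $n$ ends at a corner of an old region. Thus all these arcs join into a single embedded arc, which lies in a thin neighborhood of the original overpass and has the same ends. Every overpass and every cell of $D^n$ occurs in one such arc. This recovers the upper ball of $D$, with the same gluing along the old regions.

Hence $X_A(D^n)\cong X_A(D)$. The guts are those of the core, and Theorem \ref{thm:main}(1) gives the equality of the correction terms.
\end{proof}

\section{Knots without efficient diagrams}\label{sec:examples}

In this section we prove Theorem \ref{thm:examples}. We construct a knot whose state surfaces must be minimal genus Seifert surfaces, and then describe the complements of all such surfaces. They differ by moving solid tori around a fibration. This is an instance of the reordering of guts studied by Agol and Zhang \cite{AZ}.

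\subsection{The knots}

Fix $k\ge2$. For $p\ge1$, we specify a diagram $D_p$ by its all--$A$ resolution. Start with a state circle drawn as a square. Outside it, join the top side to the bottom side by $k$ parallel paths of segments and small circles, each with $2p$ segments. Inside it, join the left side to the right side by two parallel paths, each with two segments. Finally, double one segment in each of the $k+2$ paths.

The diagram $D_p$ is $A$--adequate. The two families of paths form alternating tangles, and $D_p$ is their Conway sum. For $p\ge2$, the factors of $\GRA$ are $k$ cycles of length $2p$, so $\beta'=k$.

The state surface is an orientable plumbing of annuli. As an abstract surface $\Sigma$, it does not depend on $p$. The outer paths give annuli with cores $\gamma_1,\dots,\gamma_k$, and the inner paths give annuli with cores $a_1,a_2$. The doubled segments give Hopf bands, with cores $e_j$ crossing $\gamma_j$ and $b_r$ crossing $a_r$. Each $\gamma_j$ also crosses $a_1$ and $a_2$ once, and there are no other intersections. These cores form a basis of $H_1(\Sigma)$. Because of the curves $e_j$ and $b_r$, the intersection form is unimodular. So $D_p$ is a diagram of a knot $K_p$.

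When $p=1$, all the annuli are Hopf bands of one sign. Then $\Sigma$ is a fiber, and the monodromy is a product of one Dehn twist along each core \cite{Ga}. After commuting disjoint twists and permuting cyclically, we see that the exterior $Y$ of $K_1$ is the mapping torus of
\[
\varphi=\tau_{\mathcal A}\,\tau_{\mathcal B},\qquad\mathcal A=a_1\cup a_2\cup\textstyle\bigcup e_j,\qquad\mathcal B=b_1\cup b_2\cup\bigcup\gamma_j.
\]

The multicurves $\mathcal A$ and $\mathcal B$ fill $\Sigma$. Let $Q$ be their intersection matrix. By Thurston's construction \cite{Th2}, $\varphi$ is pseudo-Anosov if $QQ^T$ has an eigenvalue greater than $4$. The rows $a_1,a_2$ show that the largest eigenvalue is at least $2k+1$. So $Y$ is hyperbolic. Also, $\varphi(\gamma_j)=\tau_{\mathcal A}(\gamma_j)$, and therefore
\begin{equation}\label{eq:two}
\text{for $i\ne j$, the curves $\gamma_i$ and $\varphi(\gamma_j)$ meet in two points of the same sign.}
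\end{equation}

Place $\gamma=\bigcup\gamma_j$ in the fiber where the twist $\tau_{\mathcal B}$ occurs. In the Murasugi decomposition, a neighborhood of $\gamma_j$ is the exterior of the corresponding Hopf band. Passing to $K_p$ replaces it by the exterior of a band with $p$ full twists. Thus the exterior of $K_p$ is a Dehn filling of $Y_0=Y\smallsetminus\gamma$, in which each new meridian meets the fiber slope $p$ times.

\begin{lemma}\label{lem:hyp}
The manifold $Y_0$ is hyperbolic. Hence $K_p$ is hyperbolic for large $p$.
\end{lemma}

\begin{proof}
The curves $\gamma_j$ are essential in $Y$, so $Y_0$ is irreducible. It is not Seifert fibered, because it has the hyperbolic filling $Y$. By Thurston's hyperbolization and Dehn filling theorems \cite{Th1}, it remains to show that every incompressible torus $\Theta\subset Y_0$ is peripheral.

Isotope $\Theta$ to meet $\Sigma\smallsetminus\gamma$ minimally. This cuts $\Theta$ into incompressible annuli in $\Sigma\times I$, each of which is vertical or parallel into one end. If all are vertical, then $\varphi$ permutes the isotopy classes of their boundary curves. These curves are then peripheral, and $\Theta$ is parallel to $\partial Y$.

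Otherwise, take an innermost non-vertical annulus. It is parallel to an annulus in $\Sigma$, which contains some $\gamma_i$ by minimality. No annulus with an end parallel to $\gamma_i$ is vertical, because by \eqref{eq:two} the curves $\varphi^{\pm1}(\gamma_i)$ cannot be moved off $\gamma$. Proceeding around $\Theta$, we see that every annulus is parallel into a neighborhood of $\gamma_i$. So $\Theta$ is peripheral.
\end{proof}

\subsection{Their state surfaces}

\begin{lemma}\label{lem:fiber}
For large $p$, the state surface $S$ of any $A$--adequate diagram of $K_p$ can be isotoped into $Y_0$, where it is a fiber of $Y$.
\end{lemma}

\begin{proof}
The boundary slope of $S_A$ is the same for all $A$--adequate diagrams of a knot \cite[Theorem 1.6]{FKP}. Up to sign, it is twice the number of crossings at which the $A$--resolution differs from the oriented resolution \cite{FKP2}. For $D_p$, this number is zero. So in any $A$--adequate diagram of $K_p$, all crossings have the same sign, and $S$ comes from Seifert's algorithm. Such a surface has minimal genus \cite{Cr}. In particular, $\chi(S)=\chi(\Sigma)$.

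Isotope $S$ to meet the cores of the filling tori in the least possible number $n$ of points. Then $S\cap Y_0$ is incompressible. It is orientable and has negative Euler characteristic, so it is also boundary--incompressible.

Fix disjoint horocusps in $Y_0$. By \cite[Theorem 5.1]{Ag}, the boundary curves of an essential surface on any one horocusp have total length at most $6|\chi|$. Suppose that $n>0$. Some core meets $S$ at least $n/k$ times, so the length $\ell$ of its filling slope satisfies
\[
\ell\ \le\ \frac{6k\,(|\chi(\Sigma)|+n)}{n}\ \le\ 6k\,(|\chi(\Sigma)|+1).
\]
This fails for large $p$. Hence $S\subset Y_0$. It is then a minimal genus Seifert surface of the fibered knot $K_1$, so it is a fiber.
\end{proof}

\begin{lemma}[Two levels]\label{lem:levels}
For $S$ as in Lemma \ref{lem:fiber}, the manifold $S^3\cut S$ is obtained from a product $\Sigma\times[-L,L]$ by the surgeries above on curves $\varphi^{n_j}(\gamma_j)\times\{n_j\}$, where each $n_j$ is $0$ or $1$.
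\end{lemma}

\begin{proof}
Identify the infinite cyclic cover of $Y$ with $\Sigma\times\RR$, so that the lifts of $\gamma_j$ are the curves $\gamma_j^n=\varphi^n(\gamma_j)\times\{n\}$. Let $U$ be the region between two consecutive lifts of $S$, and let $S^+$ be its top. For each $j$, the region $U$ contains exactly one lift $\gamma_j^{n_j}$. The lifts with $n>n_j$ lie above $S^+$, and the others lie below it.

Since $S$ is a fiber, for large $L$ the product $\Sigma\times[-L,L]$ is $U$ with two collars attached. This gives the description of $S^3\cut S$. It remains to show that $|n_i-n_j|\le1$, since we may then translate.

Suppose that $n_j\ge n_i+2$. Then $x=\gamma_i^{n_i+1}$ lies above $S^+$, while $y=\gamma_j^{n_i+2}$ lies below it. By \eqref{eq:two}, the vertical annulus from $x$ up to level $L$ has intersection number $\pm2$ with $y$. But $x$ is also homotopic to level $L$ within the collar above $S^+$, missing $y$. The two intersection numbers must agree, because $H_2(\Sigma\times[-L,L],\Sigma\times\{L\})=0$. This is a contradiction.
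\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Take $K=K_p$ with $p$ large, and let $S$ be the state surface of any $A$--adequate diagram of $K$. We claim that the levels $n_j$ of Lemma \ref{lem:levels} are all equal. Otherwise, both of the multicurves
\[
\delta_0=\bigcup_{n_i=0}\gamma_i,\qquad\delta_1=\bigcup_{n_j=1}\varphi(\gamma_j)
\]
are non-empty. By \eqref{eq:two}, they are in minimal position.

The middle level $\Sigma\times\{1/2\}$ cuts $S^3\cut S$ into two halves. The half at level $r$ consists of $(\Sigma\cut\delta_r)\times I$ and one solid torus for each curve of $\delta_r$. Each solid torus is attached along two vertical annuli that wind $p$ times around it. Hence the middle level is incompressible, and $H_1(\Sigma;\QQ)\to H_1(S^3\cut S;\QQ)$ is an isomorphism.

Let $E$ be a product disk. After an isotopy, it meets the middle level in a single arc $\alpha$, which cuts $E$ into a product disk in each half. Move one of these to meet the vertical annuli minimally, so that it meets them in vertical arcs. Any piece in a solid torus is then a rectangle. It cannot be a meridian disk, because $p\ge2$, and so it could be removed. Thus $\alpha$ can be isotoped off $\delta_0$, and also off $\delta_1$. Since these multicurves are in minimal position, $\alpha$ can be isotoped off their union. So $E$ has zero intersection number with every loop in $\delta_0\cup\delta_1$.

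This union contains $k+1$ homologically independent loops. The components of $\delta_0$ and $\delta_1$ give $k$ of them. For the last, take $\gamma_i\subset\delta_0$ and $\varphi(\gamma_j)\subset\delta_1$. Suitable arcs of these two curves, between their intersection points, form a loop homotopic to $a_1$ or $a_2$. Independence can be read off in the basis of cores.

Hence the product disks span a subgroup of corank at least $k+1$. Since $S$ is a state surface and $\beta'_K=k$, this contradicts \eqref{eq:corank}. The claim follows.

Therefore $S^3\cut S$ is obtained from $\Sigma\times I$ by surgery on disjoint curves in one level. It is a union of $I$--bundles and solid tori, so its guts are empty. Now \eqref{eq:fkp} gives $\|E_c\|=k-1$.
\end{proof}

\section{Discussion and questions}

The tail is an invariant of the link, whereas the core depends on the diagram \cite[Example 5.3]{FKP}. The irreducible factors lie between the two: they are determined by the core, and they determine the tail. We have not decided whether they depend on the diagram.

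\begin{question}
Do any two $A$--adequate diagrams of one link have the same irreducible factors, up to $2$--isomorphism?
\end{question}

Our route from the core to the tail passes through a model, and a general marked manifold need not have one.

\begin{question}
Is there a $q$--series, defined directly on a wider class of marked manifolds and unchanged by cutting along product disks, whose value on $M_A$ is $T_K(q)$?
\end{question}

\end{document}
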